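\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Dynamical scaling, Lyapunov exponents and the distribution
of the conductance at the mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transmission spectrum of the $d$--dimensional Anderson model is bounded
analytically for orthogonal, unitary and symplectic symmetry, arbitrary leads,
and any bounded density of site energies, including the box distribution.
The only assumption about the critical point is Wegner's scaling law, by which
a wave absorbed at rate $\eta$ spreads over a distance of order at most
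$\eta^{-1/d}$. It is proved that the Lyapunov exponents then satisfy
$\ln\langle\exp[\theta\sum_i(s-z_i)_+]\rangle\le Cs^d$ for all system sizes.
Consequently $z_k$ grows at least as $k^{1/(d-1)}$, all cumulants of the
conductance stay bounded, and its distribution has a tail no heavier than
$\exp(-cg^{d/(d-1)})$. Thus $\ln p_c(g)$ cannot be asymptotically linear in $g$.
For a bound uniform in the size, the exponent $d/(d-1)$ is optimal.
\end{abstract}

\maketitle

PACS numbers: 71.30.+h, 72.15.Rn, 73.23.-b

\medskip

At the mobility edge of a disordered system the conductance $g$ keeps
fluctuating from sample to sample, however large the samples are.\cite{EM}
Simulations show a size independent distribution $p_c(g)$, fixed by symmetry,
dimension and boundary conditions.\cite{SO,Mks99,RMS} There is no agreement on
its behaviour at large $g$. The expansion in $2+\epsilon$ dimensions gives high
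cumulants that diverge with the size,\cite{AKL} and a power law tail.\cite{CS}
A quasi--one--dimensional theory\cite{MW} gives $\ln p_c\propto-(g-1)^2$.
R\"uhl\"ander, Marko\v{s} and Soukoulis\cite{RMS} found numerically that
$\ln p_c\propto-(g-1)$, and an exponential tail was later obtained from a
phenomenological scaling equation.\cite{Sus} The earlier work closest to ours is
that of Marko\v{s},\cite{Mks99} who proposed $\ln p_c\propto-g^{d/(d-1)}$. He
inferred this from the empirical law $\langle z_i\rangle\propto i^{1/(d-1)}$ for
the Lyapunov exponents,\cite{Mks95} by extrapolating Gaussian fits of their
distributions far into the tails. To our knowledge neither of his laws has been
derived for the Anderson model.

In this letter we prove one side of both laws from the dynamical scaling of the
averaged Green function. Nothing is assumed about the conductance, not even that
its mean is bounded. We first show that an absorbing sample is opaque in all but
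a few channels, and then return to real energy at a cost given by the number of
resonances in the absorption window. We also show that the resulting exponent
cannot be raised.

We consider a cube $\Lambda$ of $L^d$ sites, $d\ge2$, with hard wall or periodic
boundary conditions perpendicular to the direction of transport $x_1$. The
Hamiltonian is
\begin{equation}
(H\psi)(x)=\varepsilon_x\psi(x)+\sum_{y\sim x}V_{xy}\psi(y),
\qquad V_{yx}=V_{xy}^\dagger,\quad \|V_{xy}\|\le1 ,
\end{equation}
where $y\sim x$ are nearest neighbours and $\psi(x)$ has $\nu=1$ or $2$
components. The variables on different sites and bonds are independent, and each
$\varepsilon_x$ has a density bounded by $\rho$. The hoppings may be fixed or
random, so that magnetic fields and spin--orbit coupling are included, as are
all the models of Ref.~\onlinecite{RMS}.

The leads enter through arbitrary fixed self--energies $\Sigma_L,\Sigma_R$ on
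the first and last layers, with $\Gamma_{L,R}=-\im\Sigma_{L,R}\ge0$. Here
$\re$ and $\im$ of a matrix denote its Hermitian parts. With
$\cH=H+\Sigma_L+\Sigma_R$ and $G(w)=(w-\cH)^{-1}$, the conductance at energy
$E$ is
\begin{equation}
g=\Tr t(E)^\dagger t(E)=\sum_iT_i,\qquad
t(w)=2\Gamma_R^{1/2}G(w)\Gamma_L^{1/2},\qquad T_i=\cosh^{-2}(z_i/2),
\end{equation}
with $0\le z_1\le z_2\le\dots$. We write $\langle\cdot\rangle$ for the ensemble
average, $1_U$ for the projection on a set of sites $U$, and
$\|\psi\|_U=\|1_U\psi\|$. Distances are taken in the maximum norm, and
$Q(x,\ell)=\{y\in\Lambda:|y-x|\le\ell\}$.

Wegner's scaling law\cite{Weg76} states that a critical wave packet spreads as
the $1/d$--th power of time, in agreement with simulations.\cite{dyn} We assume
it only as an upper bound on one moment: for some $p>d$ and some $K$,
\begin{equation}\label{wegner}
\eta\sum_y|x-y|^p\left\langle\left|(E+i\eta-H)^{-1}_{xy}\right|^2\right\rangle
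\le K\eta^{-p/d}\qquad\text{for all $x$ and }0<\eta\le1 ,
\end{equation}
with a sum over spin indices understood. In two and three dimensions the fourth
moment suffices. For periodic boundary conditions it is enough that
Eq.~(\ref{wegner}) holds on the infinite lattice.\cite{bulk}

Our main result is that Eq.~(\ref{wegner}) implies
\begin{equation}\label{main}
\Big\langle\exp\Big[\theta\sum_i(s-z_i)_+\Big]\Big\rangle\le e^{Cs^d}
\qquad\text{for all }s\ge1 ,
\end{equation}
where $a_+=\max(a,0)$. The positive constants $\theta,c,C$ here and below depend
only on $d,\rho,p,K$, and not on $L$ or the leads. It follows that for all
$k\ge1$ and $\gamma\ge0$
\begin{align}
\Prob\big(z_i\le c\,i^{1/(d-1)}\text{ for some }i\ge k\big)
 &\le C\exp\big(-ck^{d/(d-1)}\big),\label{lyap}\\
\Prob(g\ge\gamma)&\le C\exp\big(-c\gamma^{d/(d-1)}\big).\label{tail}
\end{align}
Indeed, if $z_i\le s/2$, the sum in Eq.~(\ref{main}) is at least $is/2$. For
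large $i$ take $s^{d-1}=\theta i/4C$. By Markov's inequality this event then has
probability at most $e^{-\theta is/4}$, and summing over $i\ge k$ gives
Eq.~(\ref{lyap}). Outside the event in Eq.~(\ref{lyap}) we have
$g\le k+4\sum_{i\ge k}e^{-z_i}\le k+C$, which gives Eq.~(\ref{tail}).

The proof of Eq.~(\ref{main}) uses the scaling law only in a weak form. Let
$R_\eta=i\eta(E+i\eta-H)^{-1}$, and let $\delta_0>0$ be a number depending only
on $d$, to be fixed below. We need an $A$ such that
\begin{equation}\label{weak}
\Prob\big(\|1_{Q(x,\ell)}R_\eta1_{\Lambda\setminus Q(x,2\ell)}\|>\delta_0\big)
\le\delta_0\qquad\text{for all $x$, }\ \eta\le1,\ \ \ell\ge A\eta^{-1/d}.
\end{equation}
By Eq.~(\ref{wegner}) the mean square Hilbert--Schmidt norm of this operator is
at most $3^dKA^{d-p}$. Hence Eq.~(\ref{weak}) holds for all large $A$.

We begin with two bounds on the number of levels near $E$. They combine spectral
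averaging\cite{Weg81} with the resampling idea of Combes, Germinet and
Klein.\cite{CGK} Let $\cK$ be $H$ or $\cH$, and put
\[
R=i\eta(E+i\eta-\cK)^{-1},\qquad I_\eta=\Tr(1_U\re R).
\]
Since $\im\cK\le0$, the matrix $1-2R$ is a contraction, so $\re R\ge0$. Changing
one site energy changes $R$ by a matrix of rank at most $\nu$ and norm at most
$1$, and therefore changes $I_\eta$ by at most $\nu$. The block of $R$ at site
$x$ is $i\eta(Z-\varepsilon_x)^{-1}$, where $\im Z>0$ and $Z$ does not depend on
$\varepsilon_x$. The real part of its trace has integral $\pi\nu\eta$ over
$\varepsilon_x$.

Now let $\Phi\ge0$ change by at most a factor $\beta$ when one site energy is
changed. In the term of $I_\eta$ belonging to $x$, bound $\Phi$ by $\beta$ times
its average over $\varepsilon_x$. This gives
\begin{equation}\label{resample}
\langle I_\eta\Phi\rangle\le\pi\nu\rho\,\eta|U|\,\beta\,\langle\Phi\rangle .
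\end{equation}
Taking $\Phi=e^{uI_\eta}$ and integrating $d\ln\langle\Phi\rangle/du$ from $0$
to $1$, we get
\begin{equation}\label{count}
\langle e^{I_\eta}\rangle\le\exp\big(\pi\nu e^\nu\rho\,\eta|U|\big).
\end{equation}
For $\cK=\cH$ and $U=\Lambda$ define also
\begin{equation}
F(\eta)=\ln\left|\frac{\det(E+i\eta-\cH)}{\det(E-\cH)}\right|
=\int_0^\eta I_v\,\frac{dv}{v}.
\end{equation}
The function $\Phi=\exp[(2\nu)^{-1}\int_u^\eta I_v\,dv/v]$ has
$\beta=(\eta/u)^{1/2}$. Equation~(\ref{resample}) for $I_u$ gives
$-d\ln\langle\Phi\rangle/du\le\frac12\pi\rho L^d(\eta/u)^{1/2}$, and so
\begin{equation}\label{F}
\langle e^{F(\eta)/2\nu}\rangle\le\exp(\pi\rho\,\eta L^d).
\end{equation}
In particular $G(E)$ exists with probability one.

Next we count the waves that can penetrate an absorbing cube, using the singular
values of a restriction map as in multiscale approximation theory.\cite{BL}
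Consider the space of all $\psi$ on $Q(x,4\ell)$ which satisfy
$(E+i\eta-H)\psi=0$ on $Q(x,4\ell-1)$, with the norm $\|\psi\|_{Q(x,4\ell)}$.
Let $X(x,\ell,\eta)$ be the number of singular values larger than $\sigma$ of
the restriction of this space to $Q(x,\ell)$, where
\[
\sigma=(6\cdot2^d\sqrt\chi\,)^{-1},\qquad\chi=17^d .
\]
This number depends only on the disorder in $Q(x,4\ell)$.

These numbers control the current through a surface. Let $\Omega$ be either the
sample, with $\cA=w-\cH$, or a cube, with $\cA$ the restriction of $w-H$ to it.
The flux lost in a set $W$ is $\cL_W(\psi)=(\psi,1_W\im\cA\,1_W\psi)$. Let
$D\subset\Omega$ be a half space $\{x_1>a\}$ or a cube. Denote by $\partial D$
the end points of the bonds joining $D$ to $\Lambda\setminus D$. For $h>1$,
$\eta>0$ and $n\ge1$ put
\[
h_n=2^{-n}h,\qquad\eta_n=4^{dn}\eta,\qquad
B_n=\{y:\operatorname{dist}(y,\partial D)\le10h_n\},
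\]
and let $n_*$ be the first $n$ with $\eta_n>1$. We call $B=B_1$ the collar of
$D$. It is to lie in $\Omega$ and, if leads are present, to avoid the two
contact layers.

For $n<n_*$ choose a maximal subset $P_n$ of $B_{n+1}$ whose points are more
than $h_n$ apart. The cubes $Q(y,h_n)$, $y\in P_n$, cover $B_{n+1}$. The cubes
$Q(y,4h_n)$ lie in $B_n$, and each meets at most $\chi$ of them, itself
included. The number
\begin{equation}\label{N}
N=\sum_{1\le n<n_*}\ \sum_{y\in P_n}X(y,h_n,\eta_n)
\end{equation}
depends only on the disorder in the collar. Suppose that $\im w>0$ and
$|w-E|\le\eta$. We claim that the functions with $\cA\psi=0$ on $D\cup B$ have a
subspace of codimension at most $N$ on which
\begin{equation}\label{collar}
\cL_D(\psi)\le C_1\eta\|\psi\|_B^2,\qquad C_1=4^d(4+\sqrt{18d}\,)^2 .
\end{equation}

To see this, we raise the absorption in steps as we approach $\partial D$. Put
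$w_0=w$, $w_n=E+i\eta_n$, $\cA_0=\cA$, and
\[
\cA_n=\cA_{n-1}+(w_n-w_{n-1})1_{B_n},\qquad
\psi_n=\cA_n^{-1}\cA\psi,\qquad a_n=\|\psi_{n-1}\|_{B_n}.
\]
Then $\im\cA_n\ge\im\cA$ and $\im\cA_n\ge\eta_n1_{B_n}$. The difference
$\xi_n=\psi_{n-1}-\psi_n$ solves $\cA_n\xi_n=(w_n-w_{n-1})1_{B_n}\psi_{n-1}$,
so that
\[
\eta_n\|\xi_n\|_{B_n}^2\le(\xi_n,\im\cA_n\,\xi_n)\le2\eta_na_n\|\xi_n\|_{B_n}.
\]
Hence $\|\xi_n\|_{B_n}\le2a_n$, $\cL_D(\xi_n)\le4\eta_na_n^2$ and
$\|\psi_n\|_{B_n}\le3a_n$.

On $B_n$ the function $\psi_n$ is a solution at energy $w_n$. By imposing at
most $N$ linear conditions on $\psi$ we can thus arrange that
$\|\psi_n\|_{Q(y,h_n)}\le\sigma\|\psi_n\|_{Q(y,4h_n)}$ for all terms of
Eq.~(\ref{N}). Summing the squares gives $a_{n+1}\le3\sigma\sqrt\chi\,a_n$. So
$\sqrt{\eta_n}\,a_n$ is at least halved at each step. At the last step, the
imaginary part of $(1_D\psi_{n_*},\cA_{n_*}\psi_{n_*})=0$ bounds the loss in $D$
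by the current through $\partial D$:
\[
\cL_D(\psi_{n_*})\le2d\|\psi_{n_*}\|_{\partial D}^2\le18d\,\eta_{n_*}a_{n_*}^2 .
\]
Since $\psi=\psi_{n_*}+\sum_{n\le n_*}\xi_n$ and $\cL_D^{1/2}$ is a seminorm,
Eq.~(\ref{collar}) follows.

We now place $J$ collars in series. Let $D_1\supset\dots\supset D_J$ be half
spaces or concentric cubes whose boundaries are $12h$ apart. Their collars
$B^{(j)}$ are disjoint, so their numbers $N_j$ are independent. Put
$W_0=D_1\cup B^{(1)}$ and $W_j=D_j\setminus B^{(j)}$. Then $W_{j-1}$ contains
the disjoint sets $W_j$ and $B^{(j)}$. Assume
\begin{equation}\label{arc}
|w-E|\le\eta,\qquad\im w\ge\eta/2 ,
\end{equation}
and $\cA\psi=0$ on $W_0$. One always has $\cL_{W_j}\le\cL_{W_{j-1}}$. On a
subspace of codimension at most $N_j$, Eq.~(\ref{collar}) gives
$\cL_{W_j}\le2C_1(\cL_{W_{j-1}}-\cL_{W_j})$, that is,
$\cL_{W_j}\le e^{-\kappa}\cL_{W_{j-1}}$ with $e^\kappa=1+1/(2C_1)$. By the
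min--max principle, the determinants of these quadratic forms on any
$k$--dimensional space of such $\psi$ obey
\begin{equation}\label{series}
\det\cL_{W_J}\le\exp\Big[-\kappa\sum_{j=1}^J(k-N_j)_+\Big]\det\cL_{W_0}.
\end{equation}

The next step is to show that $X$ has an exponential tail on all scales. We
measure a length $\ell$ by its ratio $r=\ell\eta^{1/d}/A$ to the absorption
length. We claim that there are constants $\delta<1$ and $b$ such that
\begin{equation}\label{claim}
\Prob\big(X(x,\ell,\eta)\ge k\big)\le\delta r^{-d}e^{-k\sqrt r/b}
\qquad\text{for }k\ge1,\ r\ge1,\ \eta\le1 .
\end{equation}
The proof is an induction from strong to weak absorption, in the spirit of
multiscale analysis.\cite{MSA} Its use of independent layers resembles
Aizenman's treatment of spanning clusters in percolation.\cite{Aiz} We assume
Eq.~(\ref{claim}) for all absorption rates in $[4^d\eta,1]$ and prove it at
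$\eta$. For $\eta>4^{-d}$ the assumption is empty, which starts the induction.

First consider a collar with absorption $\eta$ or larger, for which $h$ has
ratio $r\ge1$ and $D$ has side at most $\lambda h$, $\lambda\ge1$. At level $n$
it has $O((2^n\lambda)^{d-1})$ cubes, each of ratio $2^nr$, and
Eq.~(\ref{claim}) applies to all of them. With $c_2=1/(6\chi)$ and
$C_2=C_2(d)$ we obtain
\begin{equation}\label{Nbound}
\Prob(N\ge1)\le C_2\lambda^{d-1}\delta r^{-d},\qquad
\ln\big\langle e^{c_2\sqrt r\,N/b}\big\rangle\le C_2\lambda^{d-1}\delta r^{-d}.
\end{equation}
The first inequality is a union bound. For the second, summation by parts in
Eq.~(\ref{claim}) gives $\langle e^{\sqrt r X/2b}\rangle\le1+\delta r^{-d}$ for
a cube of ratio $r$. The terms of level $n$ in Eq.~(\ref{N}) split into $\chi$
families, each consisting of independent variables. H\"older's inequality with
weight $2^{-n/2}/(3\chi)$ for each family then gives the result, because these
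weights sum to less than one.

We fix an even $m\ge8$, depending only on $d$, such that with $M=12m$
\[
c_2\sqrt{m/12}\ge16,\qquad M^de^{-\kappa m/8}\le\sigma/2 .
\]
We may suppose $A>M$. Define $X'$ like $X$, but with restriction to
$Q(x,2\ell)$ and with threshold $e^{-\kappa m/8}$. Then $X\le X'$.

Suppose that $r\ge M$. Place $m$ collars with $h=\ell/M$ between $Q(x,2\ell)$
and the complement of $Q(x,3\ell)$. They have ratio $r/M\ge1$ and $\lambda=7M$.
Apply Eq.~(\ref{series}) with $\Omega=Q(x,4\ell)$ and $w=E+i\eta$ to the $k$
leading singular vectors. If $X'\ge k$, it gives $\sum_j(k-N_j)_+<mk/4$, so more
than half of the collars have $N_j>k/2$.

Let $C_2(7M)^{d-1}\delta\le1$. Each inequality in Eq.~(\ref{Nbound}) bounds
$\Prob(N_j>k/2)$, and the geometric mean of the two bounds is at most
\[
C_3(\delta r^{-d})^{1/2}\exp\big[-c_2k\sqrt{r/M}/4b\big],\qquad C_3=C_3(d).
\]
We raise this to the power $m/2$, by independence, and multiply by $2^m$ for the
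choice of collars. Choosing $\delta$ so small that also
$2^mC_3^{m/2}\delta\le1/2$, we find
\begin{equation}\label{large}
\Prob(X'\ge k)\le\tfrac12\delta r^{-d}e^{-2k\sqrt r/b}\qquad(r\ge M).
\end{equation}
This proves Eq.~(\ref{claim}) for $r\ge M$. The same derivation gives
Eq.~(\ref{large}) at every larger absorption rate, provided $\ell>M$.

The scaling law is needed for $1\le r<M$. Put $\eta'=M^d\eta$, at which the same
cube has ratio $Mr$. Extend a solution $\psi$ at absorption $\eta$ by zero
outside $Q(x,4\ell)$, and let
\[
\psi'=(E+i\eta'-H)^{-1}(E+i\eta-H)\psi .
\]
Then $\|\psi'\|\le\|\psi\|$, and $\psi'$ is a solution at absorption $\eta'$ on
$Q(x,4\ell-1)$. Inverting this relation and restricting to $Q=Q(x,\ell)$ gives
\[
1_Q\psi=1_Q\big[1+(M^d-1)R_\eta\big]1_{Q(x,2\ell)}\psi'
+(M^d-1)\,1_QR_\eta1_{\Lambda\setminus Q(x,2\ell)}\psi' .
\]
The bracket has norm at most $M^d$. Hence
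$X(x,\ell,\eta)\le X'(x,\ell,\eta')+Y$, where $Y$ is the number of singular
values of $1_QR_\eta1_{\Lambda\setminus Q(x,2\ell)}$ above $\sigma/(2M^d)$.

We now fix $\delta_0=M^{-d}\min(\delta/4,\sigma/2)$. By Eq.~(\ref{weak}),
$\Prob(Y\ge1)\le\delta_0$. Since $R_\eta R_\eta^\dagger=\re R_\eta$, we also
have $Y\le(2M^d/\sigma)^2I_\eta$ with $U=Q$, where $\eta|Q|\le(3AM)^d$.
Equation~(\ref{count}) therefore gives
\[
\Prob(Y\ge k/2)\le\min(\delta_0,Ce^{-ck})\le2\delta_0e^{-k\sqrt M/b}
\le\tfrac12\delta r^{-d}e^{-k\sqrt r/b}
\]
for all $k\ge1$, if $b$ is large enough. This choice depends only on $d,\rho,A$.
By Eq.~(\ref{large}), $\Prob(X'(x,\ell,\eta')\ge k/2)$ obeys the same final
bound. Adding the two completes the induction. Equation~(\ref{Nbound}) now holds
for all collars of ratio at least one.

We can now treat the transmission. Place $J$ collars across the sample, with
$D_j=\{x_1>12jh\}$ and $h=L/(12J+12)>1$. For an incoming amplitude $a$ let
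$\psi=2G(w)\Gamma_L^{1/2}a$. The total loss is
$2\im(\psi,\Gamma_L^{1/2}a)\le\|\Gamma_L^{1/2}\psi\|^2+\|a\|^2$, and the first
term on the right is the loss into the left lead. Hence
$\cL_{W_0}(\psi)\le\|a\|^2$, while $\|t(w)a\|^2\le\cL_{W_J}(\psi)$.

Let $f(w)$ be the $k\times k$ minor of $t(w)$ between the $k$ leading singular
vectors of $t(E)$, so that $|f(E)|^2=T_1\cdots T_k$. By Eq.~(\ref{series}),
\begin{equation}\label{opaque}
|f(w)|^2\le\exp\Big[-\kappa\sum_j(k-N_j)_+\Big]
\end{equation}
in the region (\ref{arc}). This region contains one third of the circle
$|w-E|=\eta$.

To reach the centre of the circle we remove the poles of $f$. The product
$f(w)\det(w-\cH)$ is a bordered determinant, hence a polynomial. All eigenvalues
of $\cH$ lie in the closed lower half plane, so
\[
\varphi(w)=f(w)\,\frac{\det(w-\cH)}{\det(w+2i\eta-\cH)}
\]
is analytic on the closed disc. For the same reason $|\det(w-\cH)|$ increases
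with $\im w\ge0$. With $\Gamma=\Gamma_L+\Gamma_R$, the matrix $-it$ is a block
of $S=1-2i\Gamma^{1/2}G\Gamma^{1/2}$, which satisfies
\[
S^\dagger S=1-4(\im w)\,\Gamma^{1/2}G^\dagger G\,\Gamma^{1/2},\qquad
\det S=\frac{\det(w-\cH^\dagger)}{\det(w-\cH)} .
\]
On the upper half circle $S$ is a contraction, so $|\varphi|\le|f|\le1$. On the
lower half circle all singular values of $S$ are at least one. There
$|f|\le|\det S|$, and
$|\varphi|\le|\det(\bar w-\cH)/\det(w+2i\eta-\cH)|\le1$.

Jensen's inequality\cite{Mol} bounds $\ln|\varphi(E)|$ by the mean of
$\ln|\varphi|$ on the circle. With Eq.~(\ref{opaque}) and $z_i\ge-\ln T_i$ we
arrive at
\begin{equation}\label{thouless}
\sum_{i=1}^kz_i\ \ge\ \frac\kappa3\sum_{j=1}^J(k-N_j)_+-2F(2\eta).
\end{equation}
This inequality holds for each sample and does not use scaling. It is a form of
Thouless' relation between conductance and level number:\cite{Th} if the
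absorbing sample is opaque, $k$ open channels at real energy require a resonance
count $F$ of order $kJ$.

Given $s\ge1$, take $J=\lceil3s/\kappa\rceil$. If $h<A$, then $L\le Cs$, and
Eq.~(\ref{main}) holds because at most $\nu L^{d-1}$ of the $z_i$ are finite.
Otherwise take $\eta=(A/h)^d$, so that the collars have ratio one. Choosing for
$k$ the number of $z_i$ below $s$, we get from Eq.~(\ref{thouless})
\[
\sum_i(s-z_i)_+\le\frac\kappa3\sum_{j=1}^JN_j+2F(2\eta).
\]
Independence and Eq.~(\ref{Nbound}) with $\lambda=12J+12$ give
$\ln\langle\exp(c_2\sum_jN_j/b)\rangle\le CJ^d$. Since
$\eta L^d=[A(12J+12)]^d$, Eq.~(\ref{F}) gives
$\ln\langle e^{F(2\eta)/2\nu}\rangle\le CJ^d$. The Cauchy--Schwarz inequality
now proves Eq.~(\ref{main}), with $\theta=\min[3c_2/(2\kappa b),1/(8\nu)]$.

Finally, we show that the exponent in Eq.~(\ref{tail}) cannot be raised. Take
the standard model with $\nu=1$, $V_{xy}=1$, $|E|<2d$ and ideal leads. Let the
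density of site energies be at least $\rho_1>0$ near zero. For large $L$ the
clean sample has $n_0\ge cL^{d-1}$ channels with velocity bounded away from
zero. An amplitude $a$ in these channels produces a fully transmitted wave
$\psi_0$ with $\|\psi_0\|^2\le CL\|a\|^2$. The site energies change the
transmitted amplitude by $\Gamma_R^{1/2}G(E)\varepsilon\psi_0$.

Let the site energies first be uniform in $[-v,v]$, with $v=L^{-3}$. The squared
Hilbert--Schmidt norm of the change is at most
\[
CLv^2\Tr(G^\dagger\Gamma G)=-CLv^2\im\Tr G .
\]
By Eq.~(\ref{resample}) with $\Phi=1$ and $\eta\to0$, and Fatou's lemma, its mean
is at most $CvL^{d+1}=CL^{d-2}$. With probability at least $1/2$ it is therefore
below $n_0/4$, and then $g\ge n_0/4$. The actual law of the site energies is at
least $(2\rho_1v)^{L^d}$ times this uniform law. Choosing $L$ of order
$\gamma^{1/(d-1)}$, we obtain for large $\gamma$, without any scaling
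assumption,
\begin{equation}\label{lower}
\sup_L\Prob(g\ge\gamma)\ge\exp\big(-C\gamma^{d/(d-1)}\ln\gamma\big),
\end{equation}
where the constants now depend on $d$, $E$ and the density. In three dimensions
no Gaussian bound can thus hold uniformly in the size.

In conclusion, we have shown that Wegner's dynamical scaling controls the whole
transmission spectrum of the Anderson model in all three symmetry classes. If
Eq.~(\ref{wegner}) holds with a size independent $K$, all moments of $g$ are
bounded in $L$. Limiting distributions then exist along subsequences, and each
of them obeys Eq.~(\ref{tail}). Its tail decays at least as fast as
$\exp(-cg^2)$ in two dimensions and $\exp(-cg^{3/2})$ in three. This excludes
exponential and power law tails, as well as diverging cumulants, for the
two--terminal conductance.\cite{defs} The linear law of Ref.~\onlinecite{RMS}
can then describe only an intermediate range of $g$. The scaling law itself
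remains an assumption at the mobility edge. Also, Eq.~(\ref{lower}) uses sizes
tied to $\gamma$, so a matching lower bound for the limiting distribution
remains open.

\begin{thebibliography}{99}
\bibitem{bulk} Only cubes inside the collars across the sample are used. For
periodic boundary conditions these cubes neither wind around the sample nor
touch its ends. Since $X$ is local, Eq.~(\ref{claim}) may then be proved with
$\Lambda$ replaced by the infinite lattice, by the same argument.
\bibitem{defs} References~\onlinecite{AKL} and \onlinecite{Sus} use other
definitions of the conductance. Our statement concerns the Landauer conductance
in integer dimension.
\end{thebibliography}

\end{document}
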